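\documentclass[12pt,letterpaper,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{fact}{Fact}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Sig}{\mathbf{\Sigma}}
\newcommand{\Om}{\mathbf{\Omega}}
\newcommand{\Del}{\mathbf{\Delta}}
\newcommand{\Gam}{\mathbf{\Gamma}}
\newcommand{\bPhi}{\mathbf{\Phi}}
\newcommand{\bPsi}{\mathbf{\Psi}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bZ}{\mathbf{Z}}
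\newcommand{\be}{\mathbf{e}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\cI}{\mathcal{I}}

\begin{document}

\title{Power Control and Polite Water-filling: A Short Proof for MIMO B-MAC Interference Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper gives a short proof of the polite water-filling theorem of Liu, Liu, Xiang, and Luo. The theorem says that in a MIMO B-MAC interference network, every Pareto optimal input and its dual input are water-fillings, with the same levels, over suitably whitened channels. The original proof goes through the Lagrange multipliers of a non-convex auxiliary problem. We replace them by one step of linear power control. When a link changes its input covariance, the stream powers can be readjusted to restore every SINR, and the resulting change of total power is exactly the trace of the covariance change against the reverse link interference-plus-noise covariance. Hence each link of a Pareto optimal input solves a single-user problem, whose solution is water-filling. A telescoping sum then gives the dual input and the water-filling level. The proof uses no multiplier theorem, separation argument, or matrix derivative. It covers arbitrary channel ranks, arbitrary decompositions into streams, and links with zero rate.
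\end{abstract}

\begin{IEEEkeywords}
Water-filling, Power Control, Duality, MIMO, Interference Network, Pareto Optimality
\end{IEEEkeywords}

\section{Introduction}

The rate region of an interference network with Gaussian inputs is not convex in general, yet all its Pareto optimal inputs share one simple form. This form, polite water-filling, was discovered by Liu, Liu, Xiang, and Luo \cite{LLXL}. The purpose of this paper is to derive it from linear power control and the concavity of the log-determinant.

\subsection{System Setup}

We work in the B-MAC model of \cite{LLXL}. Several multi-antenna links share a medium and a total power budget. The inputs are Gaussian, and a binary coupling matrix records which interfering signals are removed and which are treated as noise. Broadcast channels with dirty paper coding, multiaccess channels with successive decoding, and interference channels with single-user decoding all fit this description. Optimality always refers to the rates achievable with a fixed coupling matrix.

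\subsection{Polite Water-filling and Its Proofs}

For a single link, the optimal input is the water-filling over the channel \cite{Telatar}. In a network, \cite[Theorem 5]{LLXL} shows that the same is true after the channel is whitened on both sides. The receive side is whitened by the interference-plus-noise covariance of the link, and the transmit side by that of the reverse link.

The proof in \cite{LLXL} starts from a single-user problem with one interference constraint for each stream of the other links. Constraints of this kind also describe the Pareto boundary of MISO interference channels \cite{ZhangCui}. The main work is to show that the multipliers of these constraints are the reverse link powers \cite[Theorem 4 and Appendix B]{LLXL}. For this, a second and non-convex problem is introduced, its multipliers are obtained from the enhanced Fritz John conditions, the stream rates are differentiated, and the resulting equations are matched with those of the reverse links.

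The later works known to us take another route or quote the theorem. It is quoted in \cite{Rate} for optimization under rate constraints, and polite water-filling is applied to multiple linear constraints in \cite{MLC}. Following Yu \cite{Yu}, minimax dualities for interference networks are developed in \cite{ChenYou,Dotzler}. In \cite{ChenYou,DualLink}, the dual input appears directly in the Karush--Kuhn--Tucker (KKT) conditions of weighted sum-rate maximization, as a difference of two inverse matrices. This is a short calculation once the weights are given. However, a Pareto point of a non-convex region need not maximize any weighted sum-rate. To reach the theorem in this way, one must still produce weights by a multiplier theorem, show that the multiplier of the power constraint is not zero, solve the matrix KKT conditions, and identify the multipliers with the dual input defined in \cite{LLXL}.

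\subsection{SINR Duality and Interference Prices}

With fixed beams, the powers that attain given signal-to-interference-plus-noise ratios (SINRs) solve a linear system, and the reverse link powers solve the transposed system \cite{Rashid,Schubert,Song}. That the solution of the transposed system measures the cost of a change in the right-hand side is the usual sensitivity identity of linear programming. Charging a link for its interference is also a familiar idea \cite{Huang}. From \cite{LLXL} we take the insight that the reverse link powers are the correct prices, and the device of letting stream powers vary while the beams stay fixed. Our contribution is to use these ideas to construct a better input explicitly, so that multipliers never have to be found.

\subsection{Contributions}

The theorem is that of \cite{LLXL}. The proof has two steps.
\begin{itemize}
\item \emph{Exchange Argument:} If one link could raise its own rate without raising its priced power, then a small move in that direction, followed by power control, would improve the network. This is Theorem \ref{thm:single}. It replaces both auxiliary problems of \cite{LLXL} and gives the forward water-filling at once.
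\item \emph{Reverse Links:} The equations for the reverse powers of one link are triangular, and a telescoping sum solves them. This gives the reverse water-filling, the formula for the level, and the closed form of the dual input together, in Theorem \ref{thm:main}.
\end{itemize}
No result of \cite{LLXL} is assumed. The classical facts that we need are proved along the way.

Section \ref{sec:model} sets up the model and recalls these facts. Section \ref{sec:theory} contains the proof and its consequences, and Section \ref{sec:conclusion} concludes.

\section{System Model and Preliminaries}\label{sec:model}

Logarithms are natural, $|\cdot|$ is the determinant of a matrix, and $\one$ is the all-one vector.

\subsection{Achievable Rates and Pareto Optimal Inputs}

The network has $L$ links. The channel from the transmitter of link $k$ to the receiver of link $l$ is the complex matrix $\bH_{l,k}$, and the noise is white with unit variance. The coupling matrix $\bPhi\in\{0,1\}^{L\times L}$ has zero diagonal. An \emph{input} is a tuple $\Sig_{1:L}$ of positive semidefinite covariance matrices. It is \emph{feasible} if $\sum_l\Tr(\Sig_l)\le P_T$. The reverse links have the conjugate transposed channels and the coupling matrix $\bPhi^T$, and their quantities carry a hat. Thus the interference-plus-noise covariances are
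\begin{equation}\label{eq:omega}
\Om_l=\bI+\sum_k\bPhi_{l,k}\bH_{l,k}\Sig_k\bH_{l,k}^\dagger,\qquad
\hat\Om_l=\bI+\sum_k\bPhi_{k,l}\bH_{k,l}^\dagger\hat\Sig_k\bH_{k,l}.
\end{equation}
For $\bS\succeq\zero$ and $\bW\succ\zero$, let
\[
f_l(\bS;\bW)=\log\left|\bI+\bH_{l,l}\bS\bH_{l,l}^\dagger\bW^{-1}\right|.
\]
This function is continuous, and it is concave in $\bS$. The rate of link $l$ is $\cI_l=f_l(\Sig_l;\Om_l)$.

\begin{defn}
A feasible input is \emph{Pareto optimal} if no feasible input gives every link at least the same rate and some link a larger rate.
\end{defn}

\subsection{Streams and the Covariance Transformation}

A \emph{decomposition} of an input into streams is a choice of unit vectors $\bt_{l,m}$ and powers $p_{l,m}>0$ with
\[
\Sig_l=\sum_{m=1}^{M_l}p_{l,m}\bt_{l,m}\bt_{l,m}^\dagger,\qquad
\bh_{l,m}\triangleq\bH_{l,l}\bt_{l,m}\neq\zero .
\]
The number $M_l$ may exceed the rank of $\Sig_l$, and $M_l=0$ if $\Sig_l=\zero$. The condition $\bh_{l,m}\ne\zero$ is needed for the receive vectors below to be defined. It is automatic for Pareto optimal inputs; see Remark \ref{rem:degenerate}.

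When only one link is involved, we drop its index. The streams are decoded in the order $1,\dots,M$. Put
\begin{equation}\label{eq:C}
\bC_m=\Om+\sum_{i>m}p_i\bh_i\bh_i^\dagger,\qquad 0\le m\le M,
\end{equation}
so that $\bC_M=\Om$ and $\bC_0=\Om+\bH\Sig\bH^\dagger$. The minimum mean square error (MMSE) receive vector of stream $m$, its gain, and its SINR are
\[
\br_m=\frac{\bC_m^{-1}\bh_m}{\|\bC_m^{-1}\bh_m\|},\qquad
g_m=|\br_m^\dagger\bh_m|^2,\qquad
\gamma_m=\frac{p_mg_m}{\br_m^\dagger\bC_m\br_m}=p_m\bh_m^\dagger\bC_m^{-1}\bh_m>0 .
\]
The following is well known \cite{Varanasi}.

\begin{lem}\label{lem:sic}
For any $\Om\succ\zero$, any stream powers, and any nonzero receive vectors $\bv_1,\dots,\bv_M$,
\[
f(\Sig;\Om)\ge\sum_{m}\log\left(1+\frac{p_m|\bv_m^\dagger\bh_m|^2}{\bv_m^\dagger\bC_m\bv_m}\right),
\]
with equality for the MMSE receive vectors.
\end{lem}
\begin{IEEEproof}
We have $f(\Sig;\Om)=\sum_m\log(|\bC_{m-1}|/|\bC_m|)=\sum_m\log(1+p_m\bh_m^\dagger\bC_m^{-1}\bh_m)$. By the Cauchy--Schwarz inequality, $|\bv_m^\dagger\bh_m|^2\le(\bv_m^\dagger\bC_m\bv_m)(\bh_m^\dagger\bC_m^{-1}\bh_m)$, with equality for $\bv_m=\br_m$.
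\end{IEEEproof}

Now index vectors and matrices by all the streams $(l,m)$ of the network. Let $\Gam$ be diagonal with entries $\gamma_{l,m}/g_{l,m}$. Let the cross-talk matrix $\bPsi$ have, in row $(l,m)$ and column $(k,n)$, the entry
\[
\begin{cases}
\bPhi_{l,k}|\br_{l,m}^\dagger\bH_{l,k}\bt_{k,n}|^2, & k\ne l,\\
|\br_{l,m}^\dagger\bh_{l,n}|^2, & k=l,\ n>m,\\
0, & k=l,\ n\le m.
\end{cases}
\]
Set $\bA=\Gam^{-1}-\bPsi$. Since $\br_{l,m}^\dagger\bC_{l,m}\br_{l,m}=1+(\bPsi\bp)_{l,m}$, the definition of the SINRs reads
\begin{equation}\label{eq:forward}
\bA\bp=\one .
\end{equation}
In particular $\Gam\bPsi\bp<\bp$ entrywise, so the nonnegative matrix $\Gam\bPsi$ has spectral radius less than one. Hence $\bA$ is invertible, and $\bA^{-1}=\sum_{j\ge0}(\Gam\bPsi)^j\Gam\ge\Gam$ entrywise.

\begin{defn}[\cite{LLXL}]
The \emph{covariance transformation} of a decomposed input is
\[
\hat\Sig_l=\sum_mq_{l,m}\br_{l,m}\br_{l,m}^\dagger,\qquad l=1,\dots,L,
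\]
where the reverse powers $\bq>\zero$ solve $\bA^T\bq=\one$.
\end{defn}

Written out for one link by means of (\ref{eq:omega}), the equations $\bA^T\bq=\one$ are
\begin{equation}\label{eq:reverse}
\frac{q_mg_m}{\gamma_m}=\bt_m^\dagger\hat\Om\bt_m+\sum_{n<m}q_n|\br_n^\dagger\bh_m|^2,\qquad m=1,\dots,M .
\end{equation}

\subsection{Single-user Water-filling}

We use the classical solution \cite{Telatar} in the following form. Its proof is recalled in Appendix \ref{app:wf}.

\begin{fact}\label{fact:wf}
Let $\bar\bH\ne\zero$ have the thin singular value decomposition (SVD) $\bF\Del\bG^\dagger$, and let $\bQ_\nu=\bG(\nu\bI-\Del^{-2})^+\bG^\dagger$. For $P>0$, the only maximizer of $\log|\bI+\bar\bH\bQ\bar\bH^\dagger|$ subject to $\bQ\succeq\zero$ and $\Tr(\bQ)\le P$ is $\bQ_\nu$, where $\nu>0$ is fixed by $\Tr(\bQ_\nu)=P$.
\end{fact}

\section{Theory}\label{sec:theory}

In Sections \ref{sub:exchange} and \ref{sub:pwf}, $\Sig_{1:L}$ is a Pareto optimal input with an arbitrary decomposition, and $\hat\Sig_{1:L}$ is its covariance transformation.

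\subsection{A Single-user Problem for Each Link}\label{sub:exchange}

\begin{thm}\label{thm:single}
For each $l$, the matrix $\Sig_l$ maximizes $f_l(\bS;\Om_l)$ subject to $\bS\succeq\zero$ and $\Tr(\bS\hat\Om_l)\le\Tr(\Sig_l\hat\Om_l)$.
\end{thm}

\begin{IEEEproof}
If $\Sig_l=\zero$, only $\bS=\zero$ is allowed. Otherwise, suppose that an allowed $\bS$ has $f_l(\bS;\Om_l)>\cI_l$. After mixing $\bS$ with a little of an allowed positive multiple of $\bI$, we may assume $\bS\succ\zero$. Let $\bX=\bS-\Sig_l$, and let
\[
e_{k,m}=\bPhi_{k,l}\,\br_{k,m}^\dagger\bH_{k,l}\bX\bH_{k,l}^\dagger\br_{k,m}
\]
be the interference, possibly negative, that $\bX$ adds to stream $(k,m)$. For small $\epsilon>0$, define
\[
\bp'=\bp+\epsilon\bA^{-1}\be,\qquad \bZ_k=\sum_mp'_{k,m}\bt_{k,m}\bt_{k,m}^\dagger,
\]
and consider the new input
\[
\Sig'_k=\bZ_k\quad(k\ne l),\qquad
\Sig'_l=\bZ_l+\epsilon\bX=(1-\epsilon)\bZ_l+\epsilon(\bZ_l+\bX).
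\]
As $\epsilon\to0$, we have $\bp'\to\bp>\zero$ and $\bZ_l+\bX\to\bS\succ\zero$. So all these matrices are positive semidefinite for small $\epsilon$. Let $\Om'_k$ be the interference-plus-noise covariances of the new input.

\emph{Power.} Since $\one^T\bA^{-1}=\bq^T$, and $\bq^T\be=\Tr(\bX(\hat\Om_l-\bI))$ by (\ref{eq:omega}), the total power changes by
\begin{equation}\label{eq:price}
\epsilon\left(\one^T\bA^{-1}\be+\Tr(\bX)\right)=\epsilon\,\Tr(\bX\hat\Om_l)\le0 .
\end{equation}
The new input is therefore feasible.

\emph{Rates.} For any link $k$, including $k=l$, send the streams of $\bZ_k$ against the noise $\Om'_k$ and keep the old receive vectors. Stream $(k,m)$ then sees the interference-plus-noise power $1+(\bPsi\bp')_{k,m}+\epsilon e_{k,m}$. Because $\bA\bp'=\one+\epsilon\be$, this equals $p'_{k,m}g_{k,m}/\gamma_{k,m}$, so the SINR is still $\gamma_{k,m}$. Lemma \ref{lem:sic} gives
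\[
f_k(\bZ_k;\Om'_k)\ge\sum_m\log(1+\gamma_{k,m})=\cI_k\qquad\text{for all }k.
\]
Thus no link $k\ne l$ loses rate. For link $l$, concavity gives
\[
f_l(\Sig'_l;\Om'_l)\ge(1-\epsilon)\,\cI_l+\epsilon f_l(\bZ_l+\bX;\Om'_l).
\]
The right side exceeds $\cI_l$ for small $\epsilon$, since $f_l(\bZ_l+\bX;\Om'_l)\to f_l(\bS;\Om_l)>\cI_l$. This contradicts Pareto optimality.
\end{IEEEproof}

\subsection{Characterization of the Pareto Optimal Input}\label{sub:pwf}

Define the equivalent channel of link $l$, with its thin SVD, and the equivalent forward and reverse inputs by
\[
\bar\bH_l=\Om_l^{-1/2}\bH_{l,l}\hat\Om_l^{-1/2}=\bF_l\Del_l\bG_l^\dagger,\qquad
\bQ_l=\hat\Om_l^{1/2}\Sig_l\hat\Om_l^{1/2},\qquad
\hat\bQ_l=\Om_l^{1/2}\hat\Sig_l\Om_l^{1/2}.
\]
The next theorem is \cite[Theorem 5]{LLXL}, together with the formulas for the level and the dual input from Theorems 4 and 7 there.

\begin{thm}[Polite water-filling]\label{thm:main}
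For each $l$ there is a level $\nu_l\ge0$ such that
\begin{equation}\label{eq:pwf}
\bQ_l=\bG_l\bD_l\bG_l^\dagger,\qquad
\hat\bQ_l=\bF_l\bD_l\bF_l^\dagger,\qquad
\bD_l=\left(\nu_l\bI-\Del_l^{-2}\right)^+ .
\end{equation}
Moreover,
\begin{align}
\nu_l&=\frac{q_{l,m}\,p_{l,m}(1+\gamma_{l,m})\,g_{l,m}}{\gamma_{l,m}^2},\qquad m=1,\dots,M_l,\label{eq:level}\\
\hat\Sig_l&=\nu_l\left(\Om_l^{-1}-\left(\Om_l+\bH_{l,l}\Sig_l\bH_{l,l}^\dagger\right)^{-1}\right).\label{eq:dual}
\end{align}
\end{thm}

\begin{IEEEproof}
We drop the index $l$. If $\Sig=\zero$, then $\hat\Sig=\zero$ and $\nu=0$ works. Let $\Sig\ne\zero$.

\emph{Forward link.} The substitution $\bS\mapsto\hat\Om^{1/2}\bS\hat\Om^{1/2}$ turns the problem of Theorem \ref{thm:single} into that of Fact \ref{fact:wf}. Hence $\bQ=\bG\bD\bG^\dagger$ for some $\nu>0$.

\emph{Reverse link.} Let $\mathbf{K}=\nu\Del^2(\bI+\Del^2\bD)^{-1}$. This diagonal matrix has entry $1$ wherever $\bD$ has a positive entry. Each $\bu_m=\hat\Om^{1/2}\bt_m$ lies in the range of $\bQ=\sum_mp_m\bu_m\bu_m^\dagger$, which is spanned by the corresponding columns of $\bG$. Therefore
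\begin{equation}\label{eq:active}
\nu\bh_m^\dagger\bC_0^{-1}\bh_m
=\nu\bu_m^\dagger\bar\bH^\dagger(\bI+\bar\bH\bQ\bar\bH^\dagger)^{-1}\bar\bH\bu_m
=\bu_m^\dagger\bG\mathbf{K}\bG^\dagger\bu_m
=\|\bu_m\|^2=\bt_m^\dagger\hat\Om\bt_m .
\end{equation}
Put $c_m=\gamma_m^2/(p_m(1+\gamma_m)g_m)$. Apply the Sherman--Morrison formula to $\bC_{m-1}=\bC_m+p_m\bh_m\bh_m^\dagger$, noting that $\|\bC_m^{-1}\bh_m\|^2=\gamma_m^2/(p_m^2g_m)$. It gives
\begin{equation}\label{eq:sm}
\bC_m^{-1}-\bC_{m-1}^{-1}=c_m\br_m\br_m^\dagger,\qquad
\bh_m^\dagger\bC_{m-1}^{-1}\bh_m=\frac{\gamma_m}{p_m(1+\gamma_m)}=\frac{c_mg_m}{\gamma_m}.
\end{equation}
By (\ref{eq:active}) and (\ref{eq:sm}),
\begin{equation}\label{eq:verify}
\bt_m^\dagger\hat\Om\bt_m+\sum_{n<m}\nu c_n|\br_n^\dagger\bh_m|^2
=\nu\bh_m^\dagger\bC_0^{-1}\bh_m+\nu\bh_m^\dagger\left(\bC_{m-1}^{-1}-\bC_0^{-1}\right)\bh_m
=\frac{\nu c_mg_m}{\gamma_m}.
\end{equation}
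So the numbers $\nu c_m$ satisfy (\ref{eq:reverse}). Given $\hat\Om$, those equations determine $q_1,q_2,\dots$ in turn. Hence $q_m=\nu c_m$, which is (\ref{eq:level}). Summing the first identity of (\ref{eq:sm}) over $m$ gives $\hat\Sig=\nu(\bC_M^{-1}-\bC_0^{-1})$, which is (\ref{eq:dual}). Finally,
\[
\hat\bQ=\nu\left(\bI-(\bI+\bF\Del^2\bD\bF^\dagger)^{-1}\right)=\bF\mathbf{K}\bD\bF^\dagger=\bF\bD\bF^\dagger .
\]
This completes the proof.
\end{IEEEproof}

\begin{rem}\label{rem:degenerate}
Two points about the hypotheses are verified in Appendix \ref{app:degenerate}. First, unless all direct channels vanish, in which case all rates are zero, a Pareto optimal input has no stream with positive power and $\bh_{l,m}=\zero$. So every way of splitting it into streams of positive power is covered. Second, if all direct channels are nonzero, a feasible input is Pareto optimal as soon as no feasible input raises all $L$ rates strictly. So Theorem \ref{thm:main} also holds when boundary points are understood in this weaker sense.
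\end{rem}

\begin{rem}
The input constructed in Theorem \ref{thm:single} tends to $\Sig_{1:L}$ as $\epsilon\to0$. Both theorems therefore hold for decomposed inputs that are only locally Pareto optimal.
\end{rem}

\subsection{Consequences for the Dual Input}

Two further statements about Pareto points in \cite[Theorems 4 and 7]{LLXL} now follow in a few lines. The first was the main step of the original proof.

\begin{cor}\label{cor:main}
Let $\Sig_{1:L}$ be Pareto optimal.
\begin{enumerate}
\item Let $\mathbf{B}_{k,m}=\bPhi_{k,l}\bH_{k,l}^\dagger\br_{k,m}\br_{k,m}^\dagger\bH_{k,l}$. Then $\Sig_l$ minimizes $\Tr(\bS)$ over $\bS\succeq\zero$ subject to $f_l(\bS;\Om_l)\ge\cI_l$ and $\Tr(\bS\mathbf{B}_{k,m})\le\Tr(\Sig_l\mathbf{B}_{k,m})$ for all $k\ne l$ and all $m$. The numbers $\nu_l$ and $q_{k,m}$ are optimal multipliers for these constraints.
\item The covariance transformation does not depend on the decomposition.
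\end{enumerate}
\end{cor}

\begin{IEEEproof}
1) With these multipliers, the Lagrangian is $\Tr(\bS\hat\Om_l)-\nu_lf_l(\bS;\Om_l)$ plus a constant. It is minimized at $\Sig_l$. This is clear if $\nu_l=0$, and otherwise follows from (\ref{eq:pwf}) and (\ref{eq:lagr}) in Appendix \ref{app:wf}. All the rate and interference constraints are tight at $\Sig_l$, which proves the claim.

2) Take $\hat\Sig_l$, $\hat\Om_l$, and $\nu_l$ from one decomposition. For a second decomposition, form its own $\br_{l,m}$ and $c_{l,m}$, and try the reverse powers $\nu_lc_{l,m}$. By (\ref{eq:sm}) and (\ref{eq:dual}), they produce the same $\hat\Sig_l$, and hence the same $\hat\Om_l$. The calculations (\ref{eq:active}) and (\ref{eq:verify}) apply unchanged. So these powers satisfy (\ref{eq:reverse}) on every link, and they are the reverse powers of the second decomposition because its matrix $\bA$ is invertible.
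\end{IEEEproof}

\begin{rem}
The rate duality \cite[Theorem 2]{LLXL} was not used above. For completeness, here is its standard derivation. Given any feasible input, delete the streams with $\bh_{l,m}=\zero$, which lowers no rate, and apply the covariance transformation. The total power is preserved, since $\one^T\bq=\bq^T\bA\bp=\one^T\bp$. By (\ref{eq:reverse}), the reverse streams, received with the vectors $\bt_{l,m}$ in the opposite order, have the SINRs $\gamma_{l,m}$. By Lemma \ref{lem:sic}, each reverse rate is at least the forward rate. Exchanging the two directions shows that their achievable rate regions coincide.
\end{rem}

\section{Conclusions}\label{sec:conclusion}

The polite water-filling theorem rests on the identity (\ref{eq:price}). Once power control has restored all SINRs, a change $\epsilon\bX$ in the covariance of link $l$ costs the network exactly $\epsilon\Tr(\bX\hat\Om_l)$. A Pareto optimal link must maximize its rate for this cost, and single-user water-filling does the rest. As in \cite{LLXL}, the structure is a necessary condition for Pareto optimality. The argument relies on a single power budget shared by all links, and we have not considered several simultaneous constraints.

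\appendix

\subsection{Proof of Fact \ref{fact:wf}}\label{app:wf}

Let $\delta_1,\dots,\delta_N$ be the diagonal entries of $\Del$. Complete the columns of $\bG$ to an orthonormal basis, and let $x_i\ge0$ be the diagonal entries of $\bQ\succeq\zero$ in this basis. Hadamard's inequality gives
\[
|\bI+\bar\bH\bQ\bar\bH^\dagger|=|\bI+\Del\bG^\dagger\bQ\bG\Del|\le\prod_{i\le N}(1+\delta_i^2x_i),
\]
with equality exactly when $\bG^\dagger\bQ\bG$ is diagonal. For $\nu>0$, the function $x-\nu\log(1+\delta_i^2x)$ on $x\ge0$ has the unique minimizer $(\nu-\delta_i^{-2})^+$. The entries $x_i$ with $i>N$ only add to the trace, and when they vanish, so do the corresponding rows and columns of $\bQ$. Therefore
\begin{equation}\label{eq:lagr}
\bQ_\nu\text{ is the only minimizer of }\ \Tr(\bQ)-\nu\log|\bI+\bar\bH\bQ\bar\bH^\dagger|\ \text{ over }\bQ\succeq\zero .
\end{equation}
Choose $\nu$ with $\Tr(\bQ_\nu)=P$. By (\ref{eq:lagr}), every other $\bQ\succeq\zero$ with $\Tr(\bQ)\le P$ has a smaller rate.

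\subsection{Proof of the Claims in Remark \ref{rem:degenerate}}\label{app:degenerate}

Note that $f_l(\bS;\bW)$ does not decrease when $\bW$ decreases. It increases strictly if the rate is positive and the decrease of $\bW$ is positive definite.

Suppose that an input has total power less than $P_T$. Scaling all its covariances by a factor $\beta$ slightly above $1$ has the same effect on the rates as lowering the noise from $\bI$ to $\bI/\beta$, so it raises every positive rate. Adding a sufficiently small multiple of $\bI$ to every covariance preserves these gains and feasibility, and gives a positive rate to every link with $\bH_{l,l}\ne\zero$. Thus unused power allows a strict gain on all links with nonzero direct channels.

For the first claim, deleting a stream with positive power and $\bh_{l,m}=\zero$ lowers no rate and leaves power unused. So an input with such a stream is not Pareto optimal.

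For the second claim, suppose that a feasible input $\Sig'_{1:L}$ does at least as well as $\Sig_{1:L}$ on all links and strictly better on link $k$. Then $\Sig'_k\ne\zero$. Shrinking $\Sig'_k$ slightly keeps the gain on link $k$, lowers no other rate, and leaves power unused. Hence some feasible input is strictly better than $\Sig_{1:L}$ on all links.

\begin{thebibliography}{99}

\bibitem{LLXL}
A.~Liu, Y.~Liu, H.~Xiang, and W.~Luo, ``Duality, polite water-filling, and optimization for MIMO B-MAC interference networks and iTree networks,'' arXiv:1004.2484, Apr. 2010. Statement numbers refer to the version revised in Mar. 2011.

\bibitem{Telatar}
E.~Telatar, ``Capacity of multi-antenna Gaussian channels,'' \emph{Europ. Trans. Telecommun.}, vol.~10, pp. 585--595, 1999.

\bibitem{ZhangCui}
R.~Zhang and S.~Cui, ``Cooperative interference management with MISO beamforming,'' arXiv:0910.2771, 2009.

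\bibitem{Rate}
A.~Liu, Y.~Liu, H.~Xiang, and W.~Luo, ``MIMO B-MAC interference network optimization under rate constraints by polite water-filling and duality,'' \emph{IEEE Trans. Signal Processing}, vol.~59, no.~1, pp. 263--276, 2011.

\bibitem{MLC}
A.~Liu, Y.~Liu, V.~K.~N. Lau, H.~Xiang, and W.~Luo, ``Polite water-filling for weighted sum-rate maximization in MIMO B-MAC networks under multiple linear constraints,'' in \emph{Proc. IEEE Int. Symp. Inf. Theory}, 2011, pp. 2378--2382.

\bibitem{Yu}
W.~Yu, ``Uplink-downlink duality via minimax duality,'' \emph{IEEE Trans. Inf. Theory}, vol.~52, no.~2, pp. 361--374, 2006.

\bibitem{ChenYou}
L.~Chen and S.~You, ``The weighted sum rate maximization in MIMO interference networks: The minimax Lagrangian duality and algorithm,'' arXiv:1309.4034, 2013.

\bibitem{Dotzler}
A.~Dotzler, M.~Riemensberger, and W.~Utschick, ``Minimax duality for MIMO interference networks,'' \emph{Information}, vol.~7, 2016.

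\bibitem{DualLink}
X.~Li, S.~You, L.~Chen, A.~Liu, and Y.~Liu, ``Dual link algorithm for the weighted sum rate maximization in MIMO interference channels,'' arXiv:1604.00926, 2016.

\bibitem{Rashid}
F.~Rashid-Farrokhi, K.~J.~R. Liu, and L.~Tassiulas, ``Transmit beamforming and power control for cellular wireless systems,'' \emph{IEEE J. Sel. Areas Commun.}, vol.~16, no.~8, pp. 1437--1450, 1998.

\bibitem{Schubert}
M.~Schubert and H.~Boche, ``Solution of the multiuser downlink beamforming problem with individual SINR constraints,'' \emph{IEEE Trans. Veh. Technol.}, vol.~53, no.~1, pp. 18--28, 2004.

\bibitem{Song}
B.~Song, R.~Cruz, and B.~Rao, ``Network duality for multiuser MIMO beamforming networks and applications,'' \emph{IEEE Trans. Commun.}, vol.~55, no.~3, pp. 618--630, 2007.

\bibitem{Huang}
J.~Huang, R.~A. Berry, and M.~L. Honig, ``Distributed interference compensation for wireless networks,'' \emph{IEEE J. Sel. Areas Commun.}, vol.~24, no.~5, pp. 1074--1084, 2006.

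\bibitem{Varanasi}
M.~Varanasi and T.~Guess, ``Optimum decision feedback multiuser equalization with successive decoding achieves the total capacity of the Gaussian multiple-access channel,'' in \emph{Proc. 31st Asilomar Conf. Signals, Systems and Computers}, 1997, pp. 1405--1409.

\end{thebibliography}

\end{document}
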